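\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\title{Embedding $d$-complexes in the $(d+1)$-sphere\\ \Large Dual matroids and abstract duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Whitney's planarity criterion, and Carmesin's 3-dimensional analogue of it, to every dimension. We then remove the assumptions of locality and simple connectivity, and determine exactly which Cohen--Macaulay $d$-complexes embed in the $(d+1)$-sphere. Without locality the problem is NP-complete for $d\geq 3$, even for shellable complexes.

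For $d=2$ we obtain a criterion for all complexes: a 2-complex embeds in a homology 3-sphere if and only if it has an abstract dual.
\end{abstract}

\section{Introduction}

In 1932 Whitney proved that the planar graphs are exactly those that have an abstract dual; equivalently, those whose dual matroid is graphic \cite{Whitney}. Carmesin lifted this criterion by one dimension.

\begin{thm}[Carmesin]\label{carmesin}
A simply connected 2-dimensional simplicial complex whose dual matroid is local embeds in $\Sbb^3$ if and only if that matroid is graphic.
\end{thm}

This was proved in \cite{C4} for dual matroids over $\Fbb_p$ with $p$ odd, and in \cite{Crev} over all fields. In higher dimensions, Bj\"orner and Goodarzi \cite{BG} showed that the analogous condition, in the form of Mac Lane's criterion, is necessary for piecewise linear embeddability in codimension one. In this paper we prove a necessary and sufficient criterion in every dimension. We also determine what happens when either assumption of Theorem~\ref{carmesin} is removed.

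\vspace{.3cm}

Throughout, $d\geq 2$, and a \emph{$d$-complex} is a finite simplicial complex $C$ whose maximal faces all have dimension $d$. Its faces of dimension $d$, $d-1$ and $d-2$ are its \emph{facets}, \emph{ridges} and \emph{hinges}. The empty set counts as a face. We write $L(\sigma)$ for the link of a face $\sigma$, so that $L(\emptyset)=C$, and $F(\sigma)$ for the set of facets containing $\sigma$. The link of a hinge $\tau$ is a graph, whose vertices and edges we identify with the ridges and facets containing $\tau$. An \emph{embedding} is an injective continuous map.

Orient all faces, and let $b_\rho$ be the signed incidence vector of the ridge $\rho$ with the facets. The \emph{dual matroid} $M$ of $C$ over a field $k$ has the facets as its elements. Its circuits are the minimal nonempty supports of $k$-linear combinations of the vectors $b_\rho$. It is \emph{local} if for every hinge $\tau$ its restriction to $F(\tau)$ is the dual of the cycle matroid of $L(\tau)$. For $d=2$ these are the definitions of \cite{C4,Crev}.

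The complex $C$ is \emph{Cohen--Macaulay} if $\tilde H_i(L(\sigma);\Zbb)=0$ for all faces $\sigma$ and all $i<\dim L(\sigma)$. We call $C$ \emph{admissible} if it is Cohen--Macaulay and simply connected and, in case $d\geq 3$, the links of its vertices are simply connected. For example, shellable complexes are admissible \cite{Bjorner}.

\begin{thm}\label{whitney}
Let $C$ be an admissible $d$-complex whose dual matroid $M$ over some field is local. Then $C$ embeds in $\Sbb^{d+1}$ if and only if $M$ is graphic.
\end{thm}

Theorem~\ref{carmesin} is the case $d=2$.\footnote{A simply connected 2-complex splits at its cut vertices into admissible ones, and it embeds if and only if these do \cite[Lemmas 5.1 and 5.2]{C2}.} Thus in every dimension the embeddability of these complexes is governed by Tutte's five excluded minors \cite{Tutte}, and it can be tested in polynomial time \cite{Seymour}. None of the three conditions in `admissible' can be omitted, see Example~\ref{skeleta}. In particular, for $d\geq 3$ it is not enough that $C$ is $(d-1)$-connected.

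\vspace{.3cm}

To remove locality, we ask for one dual graph at every face. Let $R$ be $\Zbb$ or a field. An \emph{abstract dual} of $C$ over $R$ is a family of connected directed graphs $G_\sigma$, one for each face $\sigma$, such that:
\begin{itemize}
\item $G_\sigma$ has edge set $F(\sigma)$, and its $R$-valued flows\footnote{A \emph{flow} satisfies Kirchhoff's first law at every vertex. Loops and parallel edges are allowed.} are exactly the $R$-linear combinations of the vectors $b_\rho$ with $\rho\supseteq\sigma$;
\item if $\sigma'\se\sigma$, the inclusion $F(\sigma)\se F(\sigma')$ extends to a homomorphism $G_\sigma\to G_{\sigma'}$ of directed graphs.
\end{itemize}
An abstract dual prescribes how to attach to $C$ one cone for each vertex of $G_\emptyset$. We call the resulting space its \emph{completion}; see Section~\ref{sec:duals} for the definition. The next theorem assumes neither locality nor simple connectivity.

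\begin{thm}\label{exact}
A Cohen--Macaulay $d$-complex $C$ embeds in $\Sbb^{d+1}$ if and only if it has an abstract dual over $R$ whose completion $T$ is simply connected and has a simply connected link at every vertex of $C$.

An admissible $d$-complex embeds in $\Sbb^{d+1}$ if and only if it has an abstract dual over $R$.
\end{thm}

One would prefer a criterion for non-local complexes that still involves just one matroid. For $d\geq 3$ the following theorem rules this out, unless $\mathrm{P}=\mathrm{NP}$: no matrix over a fixed finite field that can be computed from $C$ in polynomial time has a graphic matroid exactly when $C$ embeds.

\begin{thm}\label{hard}
For every fixed $d\geq 3$, it is NP-complete to decide whether a shellable $d$-complex, given with a shelling, embeds in $\Sbb^{d+1}$.
\end{thm}

For comparison, the same problem for $d=2$ is in P \cite{FT}. For unrestricted $d$-complexes, piecewise linear embeddability in $\Sbb^{d+1}$ is NP-hard if $d=3$ and undecidable if $d\geq4$ \cite{MTW}.

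\vspace{.3cm}

For $d=2$ no assumption on the complex is needed. An \emph{$R$-homology sphere} is a closed 3-manifold with the same homology over $R$ as $\Sbb^3$.

\begin{thm}\label{two}
Let $R$ be $\Zbb$ or $\Fbb_p$ with $p$ odd. A 2-complex $C$ embeds in an $R$-homology sphere if and only if it has an abstract dual over $R$. If $C$ is connected and has a free fundamental group, this holds if and only if $C$ embeds in $\Sbb^3$.
\end{thm}

\begin{cor}\label{two_local}
Let $C$ be a 2-complex whose dual matroid $M$ over $\Fbb_3$ is local. Then $C$ embeds in an $\Fbb_3$-homology sphere if and only if $M$ is the cycle matroid of a graph in which $F(\sigma)$ is a connected edge set for every vertex and every edge $\sigma$ of $C$.

If all link graphs are 2-connected, this just says that $M$ is graphic. If $C$ is connected and has a free fundamental group, the homology sphere can be taken to be $\Sbb^3$.
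\end{cor}

These connectivity constraints were introduced in \cite{C4}, where they reduce the embeddability of a complex to that of its split complex. Turner \cite{Turner} recently gave excluded minors for them in connected matroids, and a polynomial algorithm in general. By Corollary~\ref{two_local}, his algorithm decides whether a 2-complex with a local dual matroid over $\Fbb_3$ embeds in an $\Fbb_3$-homology sphere. Tonkonog \cite{Tonkonog} had shown that embeddability of 2-complexes in homology spheres is decidable, by enumerating all thickenings.

Two limitations remain. For $d\geq 3$ our embeddings are topological, and we do not claim that they can be made piecewise linear. For non-local simply connected 2-complexes, we do not know a natural single matroid that could replace the abstract dual.

\vspace{.3cm}

In Section~\ref{sec:duals} we show that every embedding, however wild, induces an abstract dual. In Section~\ref{sec:matroids} we extract a planar rotation scheme from a local graphic dual matroid. In Section~\ref{sec:embed} we turn such schemes into embeddings and prove Theorems~\ref{whitney} and~\ref{exact}. Section~\ref{sec:two} contains the proofs of Theorem~\ref{two} and Corollary~\ref{two_local}, and Section~\ref{sec:obstr} the examples and the proof of Theorem~\ref{hard}.

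Rotation schemes and completions are modelled on the rotation systems and local surfaces of \cite{C2}, which have precursors in the work of Neuwirth \cite{Neuwirth} and Skopenkov \cite{Skopenkov}. For matroids we follow \cite{Oxley}. Homology has integer coefficients unless stated otherwise.

\section{Abstract duals}\label{sec:duals}

In this section we introduce completions and prove the `only if'-implications of our theorems.

We write $B_R(\sigma)\se R^{F(\sigma)}$ for the span of the vectors $b_\rho$ with $\rho\supseteq\sigma$. For a hinge $\tau$, these vectors are, up to signs of rows, the rows of an incidence matrix of $L(\tau)$. So $B_R(\tau)$ is the cut space of $L(\tau)$. For a connected graph $K$ we put $\beta(K)=|E(K)|-|V(K)|+1$; this is the rank of the dual of its cycle matroid. A complex is \emph{normal} if all its links of dimension at least one, including the complex itself, are connected. Cohen--Macaulay complexes are normal.

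\subsection{Rotation schemes and completions}

Give each facet $f$ two formal \emph{sides} $f^-$ and $f^+$. We identify a directed graph with edge set $F(\sigma)$ and no isolated vertices with a partition of the sides of these facets: the classes are the vertices, and $f$ runs from the class of $f^-$ to the class of $f^+$.

A \emph{dual system} consists of such a graph $G_\sigma$ for each face $\sigma$, subject to three conditions:
\begin{itemize}
\item for a facet $f$, the only edge of $G_f$ is not a loop;
\item for a ridge $\rho$, the graph $G_\rho$ is a cycle, not necessarily directed and possibly of length one or two;
\item if $\sigma'\se\sigma$, every vertex $x$ of $G_\sigma$ is included in a vertex $x|\sigma'$ of $G_{\sigma'}$.
\end{itemize}
Every abstract dual is a dual system, as $B_R(f)=0$ and $B_R(\rho)$ is spanned by one vector of full support.

A \emph{rotation scheme} is a choice of the cycles $G_\rho$ alone. It \emph{generates} a dual system: let $G_\sigma$ be the finest partition in which, for all ridges $\rho\supseteq\sigma$, each vertex of $G_\rho$ lies within one class.

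The \emph{completion} $T$ of a dual system is obtained from $C$ by adding a simplex $(\sigma,x)$ for every face $\sigma$ and every vertex $x$ of $G_\sigma$. This simplex is a cone over $\sigma$. Its faces are the faces of $\sigma$ and the simplices $(\sigma',x|\sigma')$ with $\sigma'\se\sigma$. The new vertices $(\emptyset,x)$ are the \emph{apices} of $T$. The completion of a rotation scheme is that of the system it generates.

Two simplices of $T$ may meet in several faces, but every simplex has distinct vertices. So the barycentric subdivision of $T$ is a simplicial complex, and links are defined as usual, by the simplices that contain a given one. We denote the link of $\sigma$ in $T$ by $T_\sigma$, so $T_\emptyset=T$, and the link of $(\sigma,x)$ by $S(\sigma,x)$.

\begin{obs}\label{basic}
The completion of a rotation scheme has the following properties.
\begin{enumerate}
\item $T_\sigma$ is obtained from $L(\sigma)$ by attaching a cone over $S(\sigma,x)$ for each vertex $x$ of $G_\sigma$. With the tips of these cones removed, it deformation retracts to $L(\sigma)$.
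\item If $\dim L(\sigma)\geq1$, every $S(\sigma,x)$ is connected. If moreover $L(\sigma)$ is connected, then $\pi_1(L(\sigma))\to\pi_1(T_\sigma)$ is surjective.
\item For a facet $f$, $T_f$ is a pair of points and $S(f,x)$ is empty. For a ridge $\rho$, $T_\rho$ is a circle and $S(\rho,x)$ is a pair of points.
\item For a hinge $\tau$, every $S(\tau,x)$ is a circle, and $T_\tau$ is a closed surface. The graph $L(\tau)$ is cellularly embedded in it, with one face for each vertex of $G_\tau$. The cyclic order of the edges at $\rho$ is that of $G_\rho$.
\end{enumerate}
\end{obs}

\begin{proof}
Items 1 and 3 are immediate from the definition; $T_\rho$ is the cycle $G_\rho$ with each edge subdivided. The maximal simplices of $S(\sigma,x)$ correspond to the sides in $x$, and two sides forming a vertex of some $G_\rho$ with $\rho\supsetneq\sigma$ give simplices that meet. So $S(\sigma,x)$ is connected, and van Kampen's theorem gives item 2. Item 4 follows from items 1 to 3.
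\end{proof}

A rotation scheme is \emph{planar} if for every hinge $\tau$ all components of $T_\tau$ are spheres. By Euler's formula, this holds if and only if
\begin{equation}\label{euler}
\parbox{.82\textwidth}{for every hinge $\tau$ and every component $K$ of $L(\tau)$, the sides of the edges of $K$ lie in at least $\beta(K)+1$ vertices of $G_\tau$.}
\end{equation}

\begin{lem}\label{dual_to_scheme}
The cycles $G_\rho$ of an abstract dual form a planar rotation scheme. If $C$ is normal, this scheme generates the abstract dual.
\end{lem}

\begin{proof}
Let $(G'_\sigma)$ be the generated system. Each $G_\sigma$ is obtained from $G'_\sigma$ by identifying vertices. For a hinge $\tau$, the cycle matroid of $G_\tau$ is dual to that of $L(\tau)$. So the edges of a component $K$ of $L(\tau)$ have rank $\beta(K)$ in $G_\tau$. Hence they meet at least $\beta(K)+1$ vertices of $G_\tau$, and therefore of $G'_\tau$. This is \eqref{euler}.

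If $C$ is normal, the usual induction on the dimension of links shows that any two facets in $F(\sigma)$ are joined by a chain of facets in which consecutive ones share a ridge containing $\sigma$. So $G'_\sigma$ is connected. Each $b_\rho$ with $\rho\supseteq\sigma$ is a flow in $G_\rho$, and hence in $G'_\sigma$. Thus every flow in $G_\sigma$ is a flow in $G'_\sigma$. If two vertices of $G'_\sigma$ were identified in $G_\sigma$, a path between them would contradict this.
\end{proof}

\subsection{Embeddings induce abstract duals}

Let $O_\sigma\se C$ be the open star of $\sigma$, with $O_\emptyset=C$.

\begin{lem}\label{induced}
Let $C$ be embedded in a closed connected orientable $(d+1)$-manifold $N$ with $H_1(N;R)=0$. Then $C$ has an abstract dual over $R$.

Moreover, there are open sets $U_\sigma\supseteq O_\sigma$, with $U_\emptyset=N$ and $U_\sigma\se U_{\sigma'}$ for $\sigma'\se\sigma$, such that the vertices of $G_\sigma$ are the components of $U_\sigma\sm C$ and the homomorphisms are given by inclusion.
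\end{lem}

\begin{proof}
Put $N_\sigma=(N\sm C)\cup O_\sigma$, which is open in $N$. Alexander duality \cite[Section 6.2]{Spanier} gives isomorphisms
\begin{equation}\label{alex}
R^{F(\sigma)}/B_R(\sigma)=H^d(C,C\sm O_\sigma;R)\cong H_1(N_\sigma,N\sm C;R),
\end{equation}
which are natural with respect to inclusions of faces.

Let $\sigma\neq\emptyset$. Then $O_\sigma$ is a contractible absolute neighbourhood retract (ANR) and is closed in $N_\sigma$. So there is a retraction $N_\sigma\to O_\sigma$. Two maps into an ANR that agree on a closed set are homotopic on some neighbourhood of that set \cite{Hu}. Applying this to the retraction and the identity, we find an open neighbourhood $U'_\sigma$ of $O_\sigma$ whose inclusion into $N_\sigma$ is null-homotopic. Put $U'_\emptyset=N$. Let $U_\sigma$ be the component of $\bigcap_{\sigma'\se\sigma}U'_{\sigma'}$ that includes $O_\sigma$. These sets are nested as required.

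By excision, $H_1(U_\sigma,U_\sigma\sm C;R)\cong H_1(N_\sigma,N\sm C;R)$. The map $H_1(U_\sigma;R)\to H_1(N_\sigma;R)$ is zero; for $\sigma=\emptyset$ this is the assumption on $N$. Hence the map $H_1(U_\sigma;R)\to H_1(U_\sigma,U_\sigma\sm C;R)$ is zero. As $U_\sigma$ is connected, \eqref{alex} and the exact sequence of this pair yield natural isomorphisms
\[
\theta_\sigma\colon R^{F(\sigma)}/B_R(\sigma)\longrightarrow \tilde H_0(U_\sigma\sm C;R).
\]

For a facet $f$ it follows that $U_f\sm C$ has exactly two components. The map $\theta_f$ is defined over $\Zbb$, so we can name them $f^-$ and $f^+$ in such a way that $\theta_f(f)=f^+-f^-$. Let $G_\sigma$ be the graph on the components of $U_\sigma\sm C$ in which each $f\in F(\sigma)$ runs from the component including $f^-$ to the one including $f^+$. By naturality, the composite $R^{F(\sigma)}\to\tilde H_0(U_\sigma\sm C;R)$ is the boundary map of $G_\sigma$. It is surjective, so $G_\sigma$ is connected. Its kernel, the space of flows, is $B_R(\sigma)$.
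\end{proof}

\begin{lem}\label{collapse}
Let $C$ be embedded in $\Sbb^{d+1}$, and let $T$ be the completion of the abstract dual of Lemma~\ref{induced}. There is a continuous map $\varphi\colon\Sbb^{d+1}\to T$ that is the identity on $C$ and maps $\Sbb^{d+1}\sm C$ into $T\sm C$.
\end{lem}

\begin{proof}
Let $t(p)$ be the distance of a point $p$ from $C$. Pick $\delta>0$ such that there is a retraction $r$ from $Y=\{p: t(p)\leq\delta\}$ onto $C$. For a vertex $v$ of $C$ and $p\in Y$, let $\mu_v(p)$ be the barycentric coordinate of $r(p)$ at $v$.

For each nonempty face $\sigma$, the function $\min_{v\in\sigma}\mu_v$ is continuous on the compact set $Y\sm U_\sigma$ and vanishes on $C\sm U_\sigma$. So on $Y\sm U_\sigma$ it tends to zero uniformly as $t(p)\to0$. Hence there is a continuous function $\omega\colon[0,\delta]\to[0,1]$ with $\omega(0)=0$ and $\omega(\delta)=1$ such that
\[
\min_{v\in\sigma}\mu_v(p)\leq\omega(t(p))\qquad\text{for all faces $\sigma\neq\emptyset$ and all } p\in Y\sm U_\sigma .
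\]
Put $\lambda_v(p)=\max\{0,\mu_v(p)-\omega(t(p))\}$ on $Y$, and $\lambda_v=0$ elsewhere. These functions are continuous, and on $C$ they are the barycentric coordinates. The set $\sigma(p)=\{v:\lambda_v(p)>0\}$ is a face of $C$, and $p\in U_{\sigma(p)}$ by the choice of $\omega$.

For $p\in C$ put $\varphi(p)=p$. For $p\notin C$, let $x(p)$ be the component of $U_{\sigma(p)}\sm C$ containing $p$. Let $\varphi(p)$ be the point of the simplex $(\sigma(p),x(p))$ whose barycentric coordinates are proportional to $\lambda_v(p)$ at the vertices $v$ and to $t(p)$ at the apex.

To check continuity, it suffices to consider a convergent sequence $p_i\to p$ outside $C$ along which $(\sigma(p_i),x(p_i))$ is a constant simplex $(\sigma,x)$. Then $\sigma(p)\se\sigma$. If $p\notin C$, then the open set $x(p)$ contains almost all $p_i$, so $x(p)=x|\sigma(p)$. Whether or not $p\in C$, the point $\varphi(p)$ therefore lies in the closed simplex $(\sigma,x)$, and the coordinates of $\varphi(p_i)$ converge to those of $\varphi(p)$.
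\end{proof}

\begin{cor}\label{necessary}
If the complex $C$ in Lemma~\ref{collapse} is normal, then $T$ is simply connected, and so is $T_v$ for every vertex $v$ of $C$.
\end{cor}

\begin{proof}
By Lemma~\ref{dual_to_scheme} and Observation~\ref{basic}, the inclusions $C\to T$ and $L(v)\to T_v$ are surjective on fundamental groups. The first factors through $\Sbb^{d+1}$ by Lemma~\ref{collapse}, so $\pi_1(T)$ is trivial.

The open star $Q$ of $v$ in $T$ is an open cone over $T_v$. Pick an open ball $D\se\Sbb^{d+1}$ around $v$ with $\varphi(D)\se Q$. Then $\varphi$ maps $D-v$ into $Q-v$, which is homotopy equivalent to $T_v$. A sufficiently small copy of $L(v)$ around $v$ in $C$ lies in $D-v$ and is fixed by $\varphi$. So up to homotopy $L(v)\to T_v$ factors through $D-v$, which is simply connected as $d+1\geq3$.
\end{proof}

\section{Rotation schemes from dual matroids}\label{sec:matroids}

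In this section we prove the following lemma, the only step towards Theorem~\ref{whitney} that uses locality.

\begin{lem}\label{matroid_to_scheme}
If the dual matroid $M$ of a $d$-complex over some field is local and graphic, then the complex has a planar rotation scheme.
\end{lem}

\begin{sublem}\label{circuits}
Let $M$ be local, let $\rho$ be a ridge and let $\tau\se\rho$ be a hinge. The circuits of $M$ included in $F(\rho)$ are the nonempty intersections of $F(\rho)$ with the blocks of $L(\tau)$. In particular, they partition $F(\rho)$.
\end{sublem}

\begin{proof}
By locality, these circuits are the bonds of $L(\tau)$ all of whose edges are incident with the vertex $\rho$. Such a bond consists of the edges from $\rho$ to one component of $L(\tau)-\rho$; that is, of the edges at $\rho$ in one block.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{matroid_to_scheme}]
Let $G$ be a graph with cycle matroid $M$. Direct its edges arbitrarily, so that each side of a facet belongs to a vertex of $G$.

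Given a ridge $\rho$, let $o_1,\dots,o_m$ be the circuits that partition $F(\rho)$, and put $m(\rho)=m$. Each $o_i$ is a cycle of $G$, so its vertices arrange the sides of its edges in pairs. We call these the \emph{old pairs} at $\rho$. Choose one old pair $\{s_i,t_i\}$ on each $o_i$, and replace the chosen pairs by the pairs $\{t_i,s_{i+1}\}$ with $i\in\Zbb_m$. This splices the $o_i$ into a single cycle, which we take as $G_\rho$.

It remains to check \eqref{euler}. Let $K$ be a component of the link of a hinge, and let $q$ be its number of blocks. Consider the equivalence relation on the sides of the edges of $K$ generated by the old pairs at the vertices of $K$. By Sublemma~\ref{circuits}, equivalent sides belong to the same block of $K$, and by construction they belong to the same vertex of $G$. By locality, the edges of a block $J$ have rank $\beta(J)$ in $M$, so they meet at least $\beta(J)+1$ vertices of $G$. Hence there are at least $\sum_J(\beta(J)+1)=\beta(K)+q$ classes.

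Now, at each vertex $\rho$ of $K$, merge the classes of the $m(\rho)$ chosen pairs. As $\rho$ lies in exactly $m(\rho)$ blocks, this lowers the number of classes by at most $\sum_\rho(m(\rho)-1)=q-1$. Afterwards every vertex of every $G_\rho$ with $\rho\in V(K)$ lies within one class. So the partition generated by the rotation scheme is at least as fine, and it has at least $\beta(K)+1$ classes.
\end{proof}

\section{Constructing embeddings from rotation schemes}\label{sec:embed}

In this section we prove the following theorem and deduce Theorems~\ref{whitney} and~\ref{exact}. For $d=2$ it is due to Carmesin \cite{C2}.

\begin{thm}\label{scheme_to_embedding}
Let $T$ be the completion of a planar rotation scheme of a Cohen--Macaulay $d$-complex $C$. If $T$ is simply connected, and so is $T_v$ for every vertex $v$ of $C$, then $C$ embeds in $\Sbb^{d+1}$.
\end{thm}

\subsection{The completion is a homology manifold}

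A \emph{homology $n$-manifold} is a space whose local homology at every point is that of $\mathbb{R}^n$. Planarity is a condition at the hinges only. The next lemma shows that for Cohen--Macaulay complexes it propagates to all smaller faces.

\begin{lem}\label{homology}
Let $T$ be the completion of a planar rotation scheme of a Cohen--Macaulay complex. Let $\sigma$ be a face and $n=\dim L(\sigma)$. Then $T_\sigma$ has the homology of $\Sbb^{n+1}$, and every $S(\sigma,x)$ has the homology of $\Sbb^n$.

In particular, $T$ is a homology $(d+1)$-manifold with the homology of $\Sbb^{d+1}$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n\leq1$ the claim follows from Observation~\ref{basic} and planarity, as links of hinges are connected.

Let $n\geq2$, and let $A$ be the set of tips of the cones in $T_\sigma$. The link in $T_\sigma$ of any simplex not in $A$ has the form $T_{\sigma'}$ or $S(\sigma',y)$ with $\sigma'\supsetneq\sigma$. The links in $S(\sigma,x)$ have the second form. So by induction $T_\sigma\sm A$ is a homology $(n+1)$-manifold, and each $S(\sigma,x)$ is a compact homology $n$-manifold.

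The space $T_\sigma\sm A$ is homotopy equivalent to $L(\sigma)$, whose reduced homology vanishes below degree $n$. As $n\geq2$, it is connected with trivial first homology, and hence orientable. Lefschetz duality for homology manifolds \cite[\S70]{Munkres} gives
\[
H_i(T_\sigma,A)\cong H^{n+1-i}(T_\sigma\sm A)\cong H^{n+1-i}(L(\sigma)).
\]
The right side is $\Zbb$ for $i=n+1$, and zero for $2\leq i\leq n$. For $i\geq 2$ the left side is $H_i(T_\sigma)$. Furthermore $T_\sigma$ is connected, and $H_1(T_\sigma)=0$ by item 2 of Observation~\ref{basic}. So $T_\sigma$ has the homology of $\Sbb^{n+1}$.

Next consider the exact sequence
\[
H_i(T_\sigma)\to H_i(T_\sigma,T_\sigma\sm A)\to\tilde H_{i-1}(L(\sigma)).
\]
Its outer terms vanish for $1\leq i\leq n$. By excision, its middle term is $\bigoplus_x\tilde H_{i-1}(S(\sigma,x))$. So the reduced homology of $S(\sigma,x)$ vanishes below degree $n$. In particular this compact homology $n$-manifold is connected and orientable, so its $n$-th homology is $\Zbb$.
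\end{proof}

\subsection{From the completion to the sphere}

For $d\geq 3$ the completion need not be a manifold, since the links of its apices need not be simply connected. We shall repair this away from $C$. We rely on the following results, in which manifolds are topological.
\begin{enumerate}
\item[(A)] A polyhedron that is a homology $n$-manifold, $n\geq5$, and in which every point has a simply connected link, is a manifold (Cannon \cite{Cannon}, Edwards \cite{Edwards}).
\item[(B)] A compact connected ANR homology $n$-manifold, $n\geq5$, in which some nonempty open set is a manifold, is the image of a closed $n$-manifold under a cell-like map (Quinn \cite{Quinn}). Such a map is a homotopy equivalence (Lacher \cite{Lacher}).
\item[(C)] A proper cell-like map between $n$-manifolds without boundary, $n\geq5$, can be approximated by homeomorphisms (Siebenmann \cite{Siebenmann}).
\item[(D)] Every closed 3-manifold with the homology of $\Sbb^3$ bounds a compact contractible 4-manifold (Freedman \cite{Freedman}).
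\item[(E)] A closed manifold that is homotopy equivalent to $\Sbb^n$ is homeomorphic to $\Sbb^n$ (Newman \cite{Newman} for $n\geq5$, Freedman \cite{Freedman} for $n=4$, and Perelman for $n=3$, see \cite{MT}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{scheme_to_embedding}]
By Lemma~\ref{homology} and simple connectivity, $T$ is homotopy equivalent to $\Sbb^{d+1}$. By (E), it suffices to embed $C$ in a closed $(d+1)$-manifold $N$ that is homotopy equivalent to $T$. Let $A$ be the set of apices, which is disjoint from $C$. Recall that polyhedral homology manifolds of dimension at most three are manifolds. So for $d=2$ we can take $N=T$.

Let $d=3$. The links of simplices of positive dimension are spheres, and the links of vertices of $T$ are 3-manifolds with the homology of $\Sbb^3$. By (E), those at vertices of $C$ are 3-spheres. So $T\sm A$ is a manifold. Using (D), replace a small cone neighbourhood of each apex by a contractible 4-manifold with the same boundary. This changes neither $C$ nor the homotopy type, and it produces $N$.

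Let $d\geq4$. The link of a point of $T$ that is not a vertex is the suspension of a connected space, and so is simply connected. The links at vertices of $C$ are simply connected by assumption. So by (A), the open set $T\sm A$ is a manifold. By (B) there is a closed manifold $N$ with a cell-like homotopy equivalence $g\colon N\to T$. The restriction of $g$ to $g^{-1}(T\sm A)$ is a proper cell-like map onto $T\sm A$. By (C), these two manifolds are homeomorphic. Thus $T\sm A$, and with it $C$, embeds in $N$.
\end{proof}

\begin{cor}\label{admissible}
An admissible $d$-complex embeds in $\Sbb^{d+1}$ if and only if it has a planar rotation scheme.
\end{cor}

\begin{proof}
An embedding gives a planar rotation scheme by Lemmas~\ref{induced} and~\ref{dual_to_scheme}. Conversely, let $T$ be the completion of such a scheme. By item 2 of Observation~\ref{basic}, $T$ is simply connected, and for $d\geq3$ so are all $T_v$. For $d=2$ the vertices are the hinges, so all $T_v$ are 2-spheres. Now apply Theorem~\ref{scheme_to_embedding}.
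\end{proof}

\subsection{Proofs of Theorems~\ref{whitney} and~\ref{exact}}

\begin{proof}[Proof of Theorem~\ref{whitney}]
If $C$ embeds, Lemma~\ref{induced} gives an abstract dual over the field in question, and $M$ is the cycle matroid of $G_\emptyset$. The converse follows from Lemma~\ref{matroid_to_scheme} and Corollary~\ref{admissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The conditions are necessary by Lemma~\ref{induced} and Corollary~\ref{necessary}. Conversely, by Lemma~\ref{dual_to_scheme} every abstract dual of a Cohen--Macaulay complex is generated by a planar rotation scheme. So the first statement follows from Theorem~\ref{scheme_to_embedding}, and the second from Corollary~\ref{admissible}.
\end{proof}

\begin{eg}
For $d=2$ all $S(\emptyset,x)$ are spheres, so $T$ is simply connected only if $C$ is. For $d\geq3$ this is different. Let $C$ be a triangulated $d$-manifold with the homology of $\Sbb^d$. It has an abstract dual in which every $G_\sigma$ has two vertices. The completion is the suspension of $C$, and each $T_v$ is the suspension of $L(v)$. So Theorem~\ref{exact} contains the known fact that $C$ embeds in $\Sbb^{d+1}$, whatever its fundamental group.
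\end{eg}

\section{Embedding arbitrary 2-complexes}\label{sec:two}

In this section we prove Theorem~\ref{two} and Corollary~\ref{two_local}. Here $R$ is $\Zbb$ or $\Fbb_p$ with $p$ odd, so $R$-homology spheres are connected and orientable.

Let $W$ be a compact connected orientable 3-manifold with $m\geq1$ boundary components. Lefschetz duality gives an exact sequence, with coefficients in $R$,
\begin{equation}\label{les}
H_1(\partial W)\to H_1(W)\to H^2(W)\to R^{m-1}\to0 .
\end{equation}
The next lemma is a reformulation of a result of Tonkonog \cite{Tonkonog}. We include a short proof.

\begin{lem}\label{fill}
If $H^2(W;R)\cong R^{m-1}$, then $W$ embeds in an $R$-homology sphere.
\end{lem}

\begin{proof}
We use induction on the total genus of $\partial W$. The surjection onto $R^{m-1}$ in \eqref{les} must be an isomorphism. So if all boundary components are spheres, then $H_1(W;R)=0$, and we cap them off with balls.

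Now let $S$ be a boundary component of positive genus. For every prime $\ell$, the intersection form vanishes on the kernel of $H_1(\partial W;\Fbb_\ell)\to H_1(W;\Fbb_\ell)$. So this kernel does not include $H_1(S;\Fbb_\ell)$.

We claim that there are a class $\alpha\in H^1(W;R)$ and a non-separating simple closed curve $\gamma$ on $S$ with $\alpha(\gamma)=1$. For $R=\Fbb_p$ this is now clear, since such curves generate $H_1(S)$. For $R=\Zbb$, every class in $H^1(W;\Fbb_\ell)$ lifts to an integral one, as $H^2(W;\Zbb)$ is torsion-free. So the pairing $H^1(W;\Zbb)\times H_1(S;\Zbb)\to\Zbb$ is nonzero modulo every prime. Its Smith normal form yields classes with $\alpha(\gamma)=1$. Then $\gamma$ is primitive, and so is represented by a non-separating simple closed curve.

Attach a 2-handle along $\gamma$ to obtain $W^+$. The map $H^1(W;R)\to H^2(W^+,W;R)=R$ is evaluation on $\gamma$, and thus is surjective. Hence $H^2(W^+;R)\cong H^2(W;R)$. As $\partial W^+$ has $m$ components and smaller total genus, induction applies.
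\end{proof}

\begin{lem}\label{thicken}
Let $C$ be a connected 2-complex with an abstract dual over $R$. Then $C$ embeds in a manifold $W$ as in Lemma~\ref{fill} that is homotopy equivalent to $C$.
\end{lem}

\begin{proof}
Let $C'$ be obtained from $C$ by replacing each vertex $v$ by one \emph{clone} for each component of $L(v)$. It has the same edges and facets as $C$. By Lemma~\ref{dual_to_scheme}, the cycles $G_e$ of the abstract dual form a planar rotation scheme of $C'$. Let $T'$ be its completion. By Observation~\ref{basic} and planarity, every simplex of $T'$ other than an apex has a sphere as its link. So removing small open cones around the apices leaves a compact 3-manifold $W'$, which deformation retracts to $C'$.

This manifold is orientable. Indeed, orient both simplices $(f,f^\pm)$ so that they induce the given orientation on $f$, and consider the chain $\sum_f\big((f,f^+)-(f,f^-)\big)$. The coefficient of $(e,x)$ in its boundary is, up to sign, the net flow of $b_e$ into the vertex $x$ of $G_e$. This is a sum of two terms $\pm1$ that vanishes in $R$, and hence in $\Zbb$. So the chain is a cycle.

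There is one boundary component of $W'$ for each apex of $T'$. Each apex is a set of sides included in some vertex of $G_\emptyset$, and we call this vertex the \emph{colour} of the component. Every vertex of $G_\emptyset$ occurs as a colour.

Let $v$ be a vertex of $C$. As $G_v$ is connected, there is a tree on the clones of $v$ with the following property: any two adjacent clones lie in facets that have sides in a common vertex of $G_v$, and so of $G_\emptyset$. Starting from these sides, we can join the two clones by arcs in $W'$, otherwise disjoint from $C'$, to boundary components of the same colour. Attach a 1-handle at the ends of the two arcs, respecting a fixed orientation of $W'$, and connect the arcs through it. Do this for all edges of all these trees, using piecewise linear arcs that meet only at clones.

The result is a compact orientable 3-manifold $W$. It contains $C'$ together with disjoint copies of the trees, and it is homotopy equivalent to their union, and hence to $C$. Contracting the trees turns $C'$ into $C$ and does not change the homeomorphism type of $W$. So $C$ embeds in $W$.

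Handles only join components of the same colour. So the number $m$ of boundary components of $W$ is at least $n=|V(G_\emptyset)|$. On the other hand, $B_R(\emptyset)$ is the space of flows of the connected graph $G_\emptyset$. Therefore
\[
H^2(W;R)\cong H^2(C;R)=R^{F(\emptyset)}/B_R(\emptyset)\cong R^{n-1}.
\]
By \eqref{les} we have $m\leq n$. So $m=n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
An embedding gives an abstract dual by Lemma~\ref{induced}. Conversely, an abstract dual of $C$ restricts to one of each component: the facets of a component form a connected subgraph of $G_\emptyset$, because every $G_v$ is connected. By Lemmas~\ref{thicken} and~\ref{fill}, each component embeds in an $R$-homology sphere. So $C$ embeds in the connected sum of these.

Now let $C$ be connected with a free fundamental group. Then the manifold $W$ of Lemma~\ref{thicken} has a free fundamental group. So it is a connected sum of handlebodies, possibly of genus zero, and copies of $\Sbb^1\times\Sbb^2$; this follows from \cite[Chapter 5]{Hempel} and (E). As $W$ lies in an $R$-homology sphere, it contains no non-separating sphere. So it is a connected sum of handlebodies, and it embeds in $\Sbb^3$.
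\end{proof}

\begin{proof}[Proof of Corollary~\ref{two_local}]
If $C$ embeds, the graph $G_\emptyset$ of Lemma~\ref{induced} is as required, since $F(\sigma)$ is the edge set of the image of the connected graph $G_\sigma$.

Conversely, let $G$ be a graph as in the statement; we may assume that it is connected. Representations of a binary matroid over any field are unique up to row operations and scaling of columns \cite[Chapter 6]{Oxley}. Over $\Fbb_3$ the scalars are $\pm1$. So we can direct $G$ so that its flows are exactly $B_{\Fbb_3}(\emptyset)$. Put $G_\emptyset=G$.

For a vertex $v$, let $G_v$ be the subgraph with edge set $F(v)$. It is connected. Its space of flows includes $B_{\Fbb_3}(v)$, and by locality the two spaces have the same dimension.

For an edge $e$, the subgraph with edge set $F(e)$ is connected, and by Sublemma~\ref{circuits} its cycles partition its edges. So the flow $b_e$ restricts to a flow on each of these cycles. If we reverse the edges on which $b_e$ is $-1$, all these cycles become directed, and there is a directed Euler tour. Let $G_e$ be the cycle traced by this tour, with the original directions. Its flows are the multiples of $b_e$, and it maps homomorphically to $G_v$ for both endvertices $v$ of $e$.

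Thus $C$ has an abstract dual, and Theorem~\ref{two} applies. Finally, suppose that all link graphs are 2-connected. Then $M$ restricted to any $F(v)$ is a connected matroid, and every $F(e)$ is a circuit. So these sets are connected in every graph with cycle matroid $M$.
\end{proof}

\section{Obstructions to stronger criteria}\label{sec:obstr}

In this section we show that no condition in `admissible' can be omitted from Theorem~\ref{whitney}, and we prove Theorem~\ref{hard}.

\begin{eg}\label{skeleta}
Let $X$ be a finite connected simplicial complex that is a homology $(d+1)$-manifold with $H_1(X)=0$, and let $C$ be its $d$-skeleton. By Poincar\'e duality, every $d$-cocycle of $X$ is a coboundary. So the dual matroid of $C$ is the cycle matroid of the dual graph of $X$. The edges $F(\tau)$ of this graph form a plane dual of $L(\tau)$, for every hinge $\tau$. Thus the dual matroid is graphic and local.

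Each $L(\tau)$ is the graph of a triangulated 2-sphere. It is 3-connected, and so has a unique embedding in $\Sbb^2$ by Whitney's uniqueness theorem. Hence $C$ has only one planar rotation scheme, up to the names of the sides, and its completion is a subdivision of $X$. Suppose that $C$ embeds in $\Sbb^{d+1}$. As $C$ is normal, Corollary~\ref{necessary} shows that $X$ and its vertex links are simply connected. By Lemma~\ref{collapse}, the inclusion $C\to X$ factors through $\Sbb^{d+1}$.

So $C$ does not embed in any of the following cases, where manifolds are triangulated piecewise linearly. In each case exactly one condition of admissibility fails.
\begin{enumerate}
\item $X$ is a manifold with the homology of $\Sbb^{d+1}$ that is not simply connected. Then $C$ is not simply connected.
\item $d\geq3$ and $X$ is the suspension of a manifold with the homology of $\Sbb^d$ that is not simply connected. Then $C$ is Cohen--Macaulay and $(d-1)$-connected, but two vertex links are not simply connected.
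\item $d\geq3$ and $X=\Sbb^2\times\Sbb^{d-1}$. Then $H_2(C)\to H_2(X)$ is nonzero, and $C$ is not Cohen--Macaulay.
\end{enumerate}
\end{eg}

The reduction below passes one cyclic order around by means of graphs $K_{2,n}$. This device is familiar from hardness proofs for simultaneous planarity, see for example \cite{ADN}.

\begin{proof}[Proof of Theorem~\ref{hard}]
By Corollary~\ref{admissible}, a planar rotation scheme certifies embeddability, and \eqref{euler} can be checked in polynomial time. So the problem is in NP.

In the betweenness problem we are given triples $(a,b,c)$ of distinct elements, and we ask for a linear order in which each $b$ lies between $a$ and $c$. This is NP-complete \cite{Opatrny}. Add an element $\infty$ to close the order up to a cyclic one. Then $b$ lies between $a$ and $c$ if and only if $\{\infty,a\}$ does not separate $\{b,c\}$ and $\{\infty,c\}$ does not separate $\{a,b\}$. So the following problem is NP-hard. Given a set $Y$ and quadruples $(a_j,b_j,c_j,e_j)$ of distinct elements for $j=1,\dots,m$, is there a cyclic order of $Y$ in which, for every $j$, the pair $\{a_j,b_j\}$ does not separate $\{c_j,e_j\}$?

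Let $P$ be the boundary of a stacked $(d-1)$-polytope with $O(m)$ maximal faces, among them distinct faces $\tau_1,\dots,\tau_m$. Such a polytope exists because $d\geq3$. Take new vertices $z$, $q_j$ and $q'_j$. Let $\Gamma_j$ be the union of the two disjoint paths $a_jq_jb_j$ and $c_jq'_je_j$. Writing $*$ for the join, put
\[
C=(z*P*Y)\ \cup\ \bigcup_{j=1}^m\ \tau_j*\Gamma_j .
\]

This $d$-complex has a shelling that is easy to compute. Start with a shelling of $z*P*Y$, which is a join of shellable complexes. The facet $\tau_j\cup\{a_j,q_j\}$ then meets the earlier ones in the ridge $\tau_j\cup\{a_j\}$. Next, $\tau_j\cup\{q_j,b_j\}$ meets the earlier ones in the two ridges $\tau_j\cup\{q_j\}$ and $\tau_j\cup\{b_j\}$. The other paths are added in the same way. It remains to show that $C$ embeds if and only if a suitable cyclic order exists.

Suppose that $C$ embeds, and take a planar rotation scheme. For each maximal face $\tau$ of $P$, the facets at the ridge $z*\tau$ correspond to the elements of $Y$. So the cycle $G_{z*\tau}$ gives a cyclic order of $Y$, up to reversal. If $\tau$ and $\tau'$ are adjacent in $P$, the link of the hinge $z*(\tau\cap\tau')$ is $K_{2,|Y|}$. Its embedding in the sphere forces the orders at $\tau$ and $\tau'$ to agree. Hence all these orders agree. The link of the hinge $\tau_j$ is $(z*Y)\cup\Gamma_j$. It contains the cycles $za_jq_jb_j$ and $zc_jq'_je_j$, which meet only in $z$. In the sphere they cannot cross there, so $\{a_j,b_j\}$ does not separate $\{c_j,e_j\}$.

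Conversely, place $Y$ on a circle $\Sbb^1$ in a suitable cyclic order. View $\Sbb^{d-1}$ as the suspension of $P$ with poles $z$ and $z'$. Then $z*P*Y$ lies in $\Sbb^{d-1}*\Sbb^1=\Sbb^{d+1}$. Pick a point $w_j$ in the interior of $\tau_j*z'$. The simplices $\tau_j*w_j$ meet one another and $z*P$ only in $P$. By the choice of the order, we can draw $\Gamma_j$ in the disc $w_j*\Sbb^1$ so that it meets $\Sbb^1$ only in its four ends. This embeds $\tau_j*\Gamma_j$ in $\tau_j*w_j*\Sbb^1$, and together these maps embed $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} P. Angelini, G. Da Lozzo and D. Neuwirth. Advancements on SEFE and partitioned book embedding problems. \emph{Theoret. Comput. Sci.} 575 (2015), 71--89.
\bibitem{Bjorner} A. Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, Elsevier, 1995.
\bibitem{BG} A. Bj\"orner and A. Goodarzi. On codimension one embedding of simplicial complexes. arXiv:1605.01240.
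\bibitem{Cannon} J. W. Cannon. Shrinking cell-like decompositions of manifolds. Codimension three. \emph{Ann. of Math.} 110 (1979), 83--112.
\bibitem{C2} J. Carmesin. Embedding simply connected 2-complexes in 3-space II. Rotation systems. arXiv:1709.04643.
\bibitem{C4} J. Carmesin. Embedding simply connected 2-complexes in 3-space IV. Dual matroids. arXiv:1709.04652.
\bibitem{Crev} J. Carmesin. Dual matroids of 2-complexes -- revisited. arXiv:2210.15594.
\bibitem{Edwards} R. D. Edwards. The topology of manifolds and cell-like maps. In \emph{Proc. ICM Helsinki 1978}, 111--127.
\bibitem{Freedman} M. H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982), 357--453.
\bibitem{FT} R. Fulek and C. D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. arXiv:1907.13086.
\bibitem{Hempel} J. Hempel. \emph{3-Manifolds}. Princeton University Press, 1976.
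\bibitem{Hu} S.-T. Hu. \emph{Theory of Retracts}. Wayne State University Press, 1965.
\bibitem{Lacher} R. C. Lacher. Cell-like mappings I. \emph{Pacific J. Math.} 30 (1969), 717--731.
\bibitem{MTW} J. Matou\v{s}ek, M. Tancer and U. Wagner. Hardness of embedding simplicial complexes in $\mathbb{R}^d$. \emph{J. Eur. Math. Soc.} 13 (2011), 259--295.
\bibitem{MT} J. Morgan and G. Tian. \emph{Ricci Flow and the Poincar\'e Conjecture}. American Mathematical Society, 2007.
\bibitem{Munkres} J. R. Munkres. \emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.
\bibitem{Neuwirth} L. Neuwirth. An algorithm for the construction of 3-manifolds from 2-complexes. \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 603--613.
\bibitem{Newman} M. H. A. Newman. The engulfing theorem for topological manifolds. \emph{Ann. of Math.} 84 (1966), 555--571.
\bibitem{Opatrny} J. Opatrny. Total ordering problem. \emph{SIAM J. Comput.} 8 (1979), 111--114.
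\bibitem{Oxley} J. Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\bibitem{Quinn} F. Quinn. An obstruction to the resolution of homology manifolds. \emph{Michigan Math. J.} 34 (1987), 285--291.
\bibitem{Seymour} P. D. Seymour. Recognizing graphic matroids. \emph{Combinatorica} 1 (1981), 75--78.
\bibitem{Siebenmann} L. C. Siebenmann. Approximating cellular maps by homeomorphisms. \emph{Topology} 11 (1972), 271--294.
\bibitem{Skopenkov} A. B. Skopenkov. A generalization of Neuwirth's theorem on thickening 2-dimensional polyhedra. \emph{Math. Notes} 58 (1995), 1244--1247.
\bibitem{Spanier} E. H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{Tonkonog} D. Tonkonog. Embedding 3-manifolds with boundary into closed 3-manifolds. \emph{Topology Appl.} 158 (2011); arXiv:1003.3029.
\bibitem{Turner} W. J. Turner. Graphic matroids with connectivity constraints. arXiv:2611.01841.
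\bibitem{Tutte} W. T. Tutte. Matroids and graphs. \emph{Trans. Amer. Math. Soc.} 90 (1959), 527--552.
\bibitem{Whitney} H. Whitney. Non-separable and planar graphs. \emph{Trans. Amer. Math. Soc.} 34 (1932), 339--362.
\end{thebibliography}

\end{document}
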